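\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Notation}[thm]{Notation}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\kh}{\widehat{\mathfrak k}}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\sK}{\mathsf K}
\newcommand{\ft}{\tilde f}
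\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\Ser}{Ser}
\DeclareMathOperator{\Zhu}{Zhu}
\DeclareMathOperator{\Cur}{Cur}
\allowdisplaybreaks

\begin{document}

\title[Comodule algebras as affinizations of $\imath$quantum groups]{Quantum Toroidal Comodule Algebras\\ as Affinizations of $\imath$Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the comodule algebra $\cK_n$, $n\ge3$, of Feigin, Jimbo and Mukhin, and of its analogues of finite ADE type. It is the tensor product of a Heisenberg algebra and a subalgebra $\cZ$ of the completed quantum toroidal (or affine) algebra. Algebra $\cZ$ is a flat deformation of the fixed point subalgebra of a degree preserving involution. Its Zhu algebra is a split $\imath$quantum group, extended by a polynomial center in the toroidal case, and this classifies the irreducible admissible modules. In finite type, for formal $q$ and non-critical level, we identify $\cZ$ with a completed affine enveloping algebra and obtain the irreducible characters and branching rules.
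\end{abstract}

\keywords{quantum toroidal algebras; comodule; quantum symmetric pairs; Zhu algebra}
\maketitle

\section{Introduction}

Deformed $W$ algebras of types BCD and their integrals of motion are governed by an algebra $\cK_1$, which is a comodule over the quantum toroidal $\mathfrak{gl}_1$ algebra, see \cite{FJMV} and, for a recent application, \cite{JK}. In \cite{FJM}, Feigin, Jimbo and Mukhin defined algebras $\cK_n$ for all $n$, made them comodules over the quantum toroidal $\mathfrak{gl}_n$ algebras $\E_n$, and found commuting integrals of motion in them.

Both papers leave open what these algebras are. It is expected in \cite{FJMV} that they are twisted forms of quantum toroidal algebras. In \cite{FJM} they are compared with the $\imath$quantum groups of \cite{Ko,Le,LuW} and with the twisted $q$-Yangians of \cite{MRS}, and several obstacles are recorded. No inclusion into $\E_n$ is known. The relations of $\cK_n$ are invariant under scaling of the variables, unlike those of affine $\imath$quantum groups. Finally, $\cK_n$ appears to have no limit as $q\to1$.

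In this paper we answer the question for $n\ge3$: \emph{algebra $\cK_n$ is related to an $\imath$quantum group in the same way as a quantum affine algebra is related to a Drinfeld--Jimbo quantum group.} We treat $\cK_n$ together with its analogues for Dynkin diagrams of finite ADE type. We write $\cK$ for any of them, and $\E$ for the corresponding quantum toroidal or quantum affine algebra. We prove the following.
\begin{itemize}
\item Algebra $\cK$ is the tensor product of its Heisenberg subalgebra and an algebra $\cZ$ generated by deformed Virasoro currents, one for each vertex. An explicit formula embeds $\cZ$ into the completion of $\E$; see Proposition~\ref{prop:split} and Theorems~\ref{thm:hom} and~\ref{thm:pbw}.
\item Algebra $\cZ$ is a flat deformation of $U(\kh)$, where $\kh$ is the fixed point subalgebra of the involution $e_i(z)\leftrightarrow-f_i(z)$ of the classical limit of $\E$; see Theorems~\ref{thm:pbw} and~\ref{thm:limit}. For $\cK_n$ this is a central extension of the Lie algebra of skew-adjoint matrix difference operators. In finite type it is the affinization of $\mathfrak{so}_n$, $\mathfrak{so}_n\oplus\mathfrak{so}_n$, $\mathfrak{sp}_8$, $\mathfrak{sl}_8$ or $\mathfrak{so}_{16}$.
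\item The Zhu algebra of $\cZ$ is the split $\imath$quantum group $\Ui$ in finite type, and $\Ui\otimes\C[c_1,c_2,\dots]$ for $\cK_n$. In the latter case $\Ui$ is the generalized $q$-Onsager algebra of \cite{BB}, that is, the special twisted $q$-Yangian of $\mathfrak o_n$, see \cite{Ko,Lu}. Irreducible admissible modules correspond bijectively to irreducible modules of the Zhu algebra; see Theorem~\ref{thm:zhu} and Corollary~\ref{cor:class}.
\item In finite type of rank at least two, for $q=e^\hbar$ and any non-critical level, the completions of $\cZ$ and $U(\kh)$ are isomorphic. Hence the irreducible characters, and the branching rules from $\E$ to $\cZ$, are the classical ones; see Theorem~\ref{thm:rigid} and Corollary~\ref{cor:char}.
\end{itemize}

The theory of quantum symmetric Kac--Moody pairs \cite{Ko} deals with involutions of the second kind, which invert the loop variable. So do its Drinfeld type presentations and the associated comodule structures \cite{ALPV,LuW}. Our involution fixes the loop variable and the central element. Thus, in finite type, $\cZ\subset\widetilde\E$ quantizes a symmetric pair of the \emph{first} kind, such as $\widehat{\mathfrak{so}}_n\subset\widehat{\mathfrak{sl}}_n$. This accounts for the differences observed in \cite{FJM}. In type $A$ we obtain an affinization, with central charge, of the algebra $U'_q(\mathfrak{so}_n)$ of \cite{GK}.

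Several of our tools are borrowed. Splitting off a Heisenberg algebra goes back to \cite{LW}, and is used for free field modules of $\cK_1$ in \cite{FJMV}. The boundary module and the coaction are those of \cite{FJM}. The size of $\cK_n$ for generic $q$ is stated without proof in \cite[Remark~3.1]{FJM}. The use of leading terms and of the Iwasawa decomposition follows \cite{Ko,Le}. The character theorem is an analogue of the theorems of \cite{EK,Lus} for Drinfeld--Jimbo algebras. We derive it from the cohomological rigidity of affine vertex algebras, for which we use \cite{BKV,FT}; see \cite{KQ} for the graded first order case.

We assume that $q$ and $d$ are generic. We do not treat $\cK_1$ and $\cK_2$, and we do not address the spectrum of the integrals of motion.

The paper has the following plan. Section~\ref{sec:prel} collects what we need about $\E$. In Section~\ref{sec:Z} we define $\cZ$ and map it to $\E$. Flatness is proved in Section~\ref{sec:flat}, the Zhu algebra is computed in Section~\ref{sec:zhu}, and characters are treated in Section~\ref{sec:char}.

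\begin{Notation}
We fix $q^{1/2},d^{1/2}\in\C$ which are algebraically independent over $\mathbb Q$. We write $[2]=q+q^{-1}$ and $\delta(z)=\sum_{m\in\Z}z^m$. The symbol $\Sym$ denotes the average over $z_1\leftrightarrow z_2$.

The set $I$ is the vertex set either of a Dynkin diagram of type ADE (the \emph{finite case}) or of the cycle $\Z/n\Z$, $n\ge3$ (the \emph{toroidal case}). The Cartan matrix is $a_{ij}=(\alpha_i,\alpha_j)$, the root lattice is $Q$, and $Q_+=\sum\Z_{\ge0}\alpha_i$. In the toroidal case we put $\boldsymbol\delta=\sum\alpha_i$ and $\tau_{i,i\pm1}=d^{\pm1}$. All other $\tau_{ij}$ equal $1$. We use the power series
\[
G_{ij}(x)=\frac{q^{a_{ij}}-\tau_{ij}x}{1-q^{a_{ij}}\tau_{ij}x}.
\]
Finally, $A\subset\C$ is the local ring of $\mathbb Q(d^{1/2})[q^{1/2}]$ at $q^{1/2}=1$. \emph{Reduction} of an $A$ module means reduction modulo $q^{1/2}-1$.
\end{Notation}

\section{Preliminaries}\label{sec:prel}

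\subsection{Admissible modules}
Let $X$ be an algebra given by homogeneous generators and relations. An $X$ module is \emph{admissible} if it is $\Z$ graded with degrees bounded from above. In contrast to \cite{FJM}, we allow components of infinite dimension. Our relations may contain infinite sums, but these become finite on each vector of an admissible module.

For $N\ge0$, let $M_N(X)$ be the universal admissible module which is generated by a vector $v$ of degree $0$ and vanishes in degrees greater than $N$. We call a final segment of a word a \emph{tail}. Then $M_N(X)$ is the quotient of the free algebra by the words with a tail of degree greater than $N$ and by the relations. Hence its formation commutes with change of the ground ring. The \emph{completion}
\[
\widetilde X=\bigoplus_m\varprojlim_N M_N(X)_m
\]
is the algebra spanned by the homogeneous operators which act naturally on all admissible modules.

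The quotient $\Zhu(X)=M_0(X)_0$ of $\widetilde X_0$ acts on the top component of every admissible module, and on $M_0(X)$ from the right. As in \cite{Zhu}, passing to the top component is a bijection from irreducible admissible modules, up to shift of degree, to irreducible $\Zhu(X)$ modules. The inverse sends $W$ to the quotient of $M_0(X)\otimes_{\Zhu(X)}W$ by its largest graded submodule vanishing in degree $0$.

\subsection{Algebra $\E$}
For a family of series $X_{i_1\dots i_s}(z_1,\dots,z_s)$ we set
\begin{align*}
\Quad_{ij}(X)&=(z-q^{a_{ij}}\tau_{ij}w)X_{ij}(z,w)-(q^{a_{ij}}z-\tau_{ij}w)X_{ji}(w,z),&&a_{ij}\ne0,\\
\Quad_{ij}(X)&=X_{ij}(z,w)-X_{ji}(w,z),&&a_{ij}=0,\\
\Ser_{ij}(X)&=\Sym\bigl(X_{iij}(z_1,z_2,w)-[2]X_{iji}(z_1,w,z_2)+X_{jii}(w,z_1,z_2)\bigr),&&a_{ij}=-1.
\end{align*}
Unless stated otherwise, $X_{i_1\dots i_s}$ is the product $X_{i_1}(z_1)\cdots X_{i_s}(z_s)$ of given currents.

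Algebra $\E$ is generated by an invertible central element $\gamma$, invertible elements $s_i$, and the elements $e_{i,m}$, $f_{i,m}$, $h_{i,r}$ appearing in
\begin{gather*}
e_i(z)=\sum_m e_{i,m}z^{-m},\qquad f_i(z)=\sum_m f_{i,m}z^{-m},\\
\psi_i^\pm(z)=s_i^{\pm2}\exp\Bigl(\pm(q-q^{-1})\sum_{r>0}h_{i,\pm r}z^{\mp r}\Bigr).
\end{gather*}
The $s_i$ commute with each other and with the $h_{j,r}$, and conjugation by $s_i$ multiplies $e_j(z)$ and $f_j(z)$ by $q^{a_{ij}/2}$ and $q^{-a_{ij}/2}$. In the toroidal case $\prod s_i=1$. Currents $\psi$ of the same sign commute, and with $x=w/z$,
\begin{gather*}
\psi_i^+(z)\psi_j^-(w)=G_{ij}(\gamma x)^{-1}G_{ij}(\gamma^{-1}x)\psi_j^-(w)\psi_i^+(z),\\
\psi_i^+(z)e_j(w)=G_{ij}(\gamma^{-1}x)e_j(w)\psi_i^+(z),\qquad e_i(z)\psi_j^-(w)=G_{ij}(x)\psi_j^-(w)e_i(z),\\
\psi_i^+(z)f_j(w)=G_{ij}(x)^{-1}f_j(w)\psi_i^+(z),\qquad f_i(z)\psi_j^-(w)=G_{ij}(\gamma x)^{-1}\psi_j^-(w)f_i(z),\\
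[e_i(z),f_j(w)]=\frac{\delta_{ij}}{q-q^{-1}}\bigl(\delta(\gamma w/z)\psi_i^+(w)-\delta(\gamma z/w)\psi_i^-(z)\bigr).
\end{gather*}
Finally,
\begin{equation}\label{eq:ee}
\Quad_{ij}(e)=0,\qquad \Ser_{ij}(e)=0,
\end{equation}
and the $f_i(z)$ satisfy \eqref{eq:ee} with all products reversed. The \emph{degree} of a generator is its second index. The \emph{weights} of $e_i$ and $f_i$ are $\alpha_i$ and $-\alpha_i$.

Up to the choice of the Cartan lattice, $\E$ is the algebra $\E_n$ of \cite{FJM} in the toroidal case, and the quantum affine algebra \cite{Be} in the finite case. Tensor products are taken with the Drinfeld coproduct. The currents
\[
\ft_i(z)=-f_i(z/\gamma)\psi_i^+(z/\gamma)^{-1}
\]
are the images of $f_i(z)$ under the inverse antipode, so they satisfy \eqref{eq:ee}; see \cite[Section~2.2]{FJM}. We denote by $\cN$ the $A$ algebra with generators $e_{i,m}$ and relations \eqref{eq:ee}.

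In the toroidal case let $\U$ be the subalgebra generated by $e_{i,0}$, $f_{i,0}$, $s_i^{\pm1}$. It is the Drinfeld--Jimbo algebra $U_q(\widehat{\mathfrak{sl}}_n)$ at level zero, and we write $\U^+$ for its positive part. Negu\c t \cite{N1,N2} extends $\U$ to a horizontal subalgebra $U_q(\widehat{\mathfrak{gl}}_n)$ and factors $\E$ into this subalgebra and two halves of positive and negative degrees. We use his results in the following form.

\begin{prop}\label{prop:hor}
In the toroidal case there are elements $p_r\in\E$, $r\neq0$, of degree $0$ and weight $r\boldsymbol\delta$, such that
\[
\Zhu(\E)=\U\otimes\C[\gamma^{\pm1}][p_r\mid r\ne0]
\]
as an algebra. For $r>0$, the element $p_r$ is a polynomial in the $e_{i,m}$.
\end{prop}

\subsection{Classical limit}
At $q=1$, $\gamma=q^c$, the relations of $\E$ define a graded Lie algebra $\gh$ with central element $c$. In the finite case $\gh=\g[t^{\pm1}]\oplus\C c$ with $\g$ simple. In the toroidal case $\gh$ is a central extension of the Lie algebra of $n\times n$ matrices over
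\[
\C\langle t^{\pm1},D^{\pm1}\rangle,\qquad tD=d^nDt,
\]
with traceless constant term, see \cite[Theorem~2.1]{Ts} and \cite{VV}. Here $t$ has degree $1$, while $D$ has degree $0$ and weight $\boldsymbol\delta$. In both cases the central term of the bracket pairs $\gh_m$ with $\gh_{-m}$ non-degenerately for $m\ne0$. These Lie algebras are defined over the residue field of $A$, and we do not distinguish the two ground fields in the notation.

Let $\fn\subset\gh$ be the sum of the spaces of positive weight. It is the Lie algebra with generators $e_{i,m}$ and relations \eqref{eq:ee} at $q=1$, see \cite{En,Ts}. Thus the reduction of $\cN$ is $U(\fn)$. We write $M_N(\fn)$ for $M_N(U(\fn))$. It has a basis of PBW monomials $x_-x_0x_+$ in elements of negative, zero and positive degrees, with $\deg x_+\le N$.

The assignment $e_i(z)\leftrightarrow-f_i(z)$, $h_{i,r}\mapsto-h_{i,r}$, $c\mapsto c$ defines an involution $\omega$ of $\gh$. Its fixed point subalgebra is
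\begin{equation}\label{eq:k}
\kh=\C c\oplus\{x+\omega x\mid x\in\fn\}.
\end{equation}
In the finite case $\kh=\fk[t^{\pm1}]\oplus\C c$, where $\fk\subset\g$ is fixed by the Chevalley involution. In the toroidal case $\omega(X\otimes t^mD^r)=-X^{\mathsf T}\otimes D^{-r}t^m$.

\subsection{Fock modules}
We fix an admissible $\E$ module $\F$ with top degree $0$, together with a free $A$ form.

In the finite case $\F$ is the irreducible integrable module with $\gamma=q^2$ whose top component is the adjoint representation. Its reduction $\bar\F$ is the corresponding $\gh$ module \cite{Lus}.

In the toroidal case $\F$ is the Fock module $\F(u)$ of \cite{Sa} and \cite[Section~2.3]{FJM}, with $\gamma=q$. We regard $u$ as a variable and $A[u^{\pm1}]$ as a part of the module, so each factor of $\F^{\otimes\ell}$ has its own $u$. At $q=1$ the vertex operator $e_i(z)$ becomes, up to a sign, $u^{-\delta_{i,0}}z\chi_{i-1}(d^{1/2}z)\chi_i^*(d^{-1/2}z)$, where $\chi_i,\chi_i^*$ are free fermions. So $\bar\F$ is the semi-infinite wedge module, with top component $\bigwedge\C^n\otimes\C[u^{\pm1}]$.

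In both cases $\bar\F$ has a weight grading compatible with that of $\gh$, and $\gh_0$ (which contains $c$) acts faithfully on $\bar\F_0$. In the toroidal case this holds because the power of $u$ records the power of $D$, and $\mathfrak{gl}_n\oplus\C\,\mathrm{id}$ acts faithfully on $\bigwedge\C^n$.

\begin{lem}\label{lem:sep}
Finitely many linearly independent elements of $M_N(\fn)$ define linearly independent maps $(\bar\F^{\otimes\ell})_{\ge-N}\to\bar\F^{\otimes\ell}$ for all large $\ell$.
\end{lem}

\begin{proof}
Let $0\neq a\in\fn_m$, $m\ne0$, and choose $a'\in\gh_{-m}$ with $[a,a']\ne0$. Since $[a,a']$ is non-zero on $\bar\F_0$, the element $a$ is non-zero on $\bar\F_{-\max(m,0)}$. Moreover $\fn_0\oplus\C\,\mathrm{id}$ acts faithfully on $\bar\F_0$. Hence, for homogeneous basis vectors $a_1,\dots,a_p$ of $\fn$, there are functionals $\lambda_0,\dots,\lambda_p$ on $\operatorname{End}\bar\F$ dual to $a_0=\mathrm{id},a_1,\dots,a_p$, such that $\lambda_j$ is a sum of matrix coefficients with initial vectors of degree $-\max(\deg a_j,0)$.

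Let $x\neq0$ be a combination of basis monomials of $M_N(\fn)$ in $a_1,\dots,a_p$, and let $a_{j_1}\cdots a_{j_s}$ be one of maximal length that occurs. For $\ell\ge s$, apply $\lambda_{j_1}\otimes\cdots\otimes\lambda_{j_s}\otimes\lambda_0^{\otimes(\ell-s)}$ to the action of $x$. Each of the first $s$ factors must receive a letter, hence exactly one. The result is therefore a positive multiple of the coefficient of $a_{j_1}\cdots a_{j_s}$. The initial vectors have total degree at least $-N$.
\end{proof}

\section{Comodule algebra $\cK$ and algebra $\cZ$}\label{sec:Z}

\subsection{Algebra $\cK$}
Algebra $\cK$ is generated by an invertible central element $C$ and the currents
\[
E_i(z)=\sum_m E_{i,m}z^{-m},\qquad K_i^\pm(z)=(Y_{i,0}^\pm)^2\exp\Bigl(\sum_{r>0}H_{i,\pm r}z^{\mp r}\Bigr).
\]
Set
\[
\kappa=\frac{q^2C^2-1}{q-q^{-1}},\qquad
\rho_{ij}=\frac{G_{ji}(z_1/w)+G_{ij}(w/z_2)-[2]}{q-q^{-1}}\,\delta(C^2z_1/z_2).
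\]
Currents $K$ of the same sign commute, and with $x=w/z$,
\begin{gather}
K_i^+(z)K_j^-(w)=G_{ij}(x)G_{ij}(C^2x)K_j^-(w)K_i^+(z),\label{eq:KK}\\
K_i^+(z)E_j(w)=G_{ij}(x)E_j(w)K_i^+(z),\qquad E_i(z)K_j^-(w)=G_{ij}(x)K_j^-(w)E_i(z),\label{eq:KE}\\
\Quad_{ij}(E)=-\delta_{ij}\kappa\bigl(z\delta(C^2z/w)K_i^-(z)K_i^+(w)+w\delta(C^2w/z)K_i^-(w)K_i^+(z)\bigr),\label{eq:EE}\\
\Ser_{ij}(E)=\Sym\rho_{ij}K_i^-(z_1)E_j(w)K_i^+(z_2).\label{eq:EEE}
\end{gather}
In the toroidal case these are the relations of $\cK_n$ in \cite[Section~3.1]{FJM}.

As in \cite[Section~3.4]{FJM}, we have adjoined invertible square roots $Y_{i,0}^\pm$ of the constant terms. They commute with the $H_{j,r}$, those of the same sign commute with each other, and $XX'=q^{a_{ij}/2}X'X$ when $(X,X')$ is one of
\[
(Y_{i,0}^+,Y_{j,0}^-),\qquad (Y_{i,0}^+,E_j(w)),\qquad (E_i(z),Y_{j,0}^-).
\]
The $Y_{i,0}^\pm$ generate a quantum torus $\mathcal T$. Together with the $H_{i,r}$ and $C$ they generate the Heisenberg algebra $\cH$. \emph{We always assume that the elements $1+C^{2r}$, $r\ge1$, are invertible.}

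\subsection{Algebra $\cZ$}
Let
\begin{equation}\label{eq:F}
F_{ij}(x)=q^{a_{ij}/2}\exp\Bigl(\sum_{r>0}\frac{q^{ra_{ij}}-q^{-ra_{ij}}}{1+C^{2r}}\,\frac{(\tau_{ij}x)^r}{r}\Bigr),
\qquad\text{so that}\quad F_{ij}(x)F_{ij}(C^2x)=G_{ij}(x).
\end{equation}
For currents $T_i(z)=\sum_m T_{i,m}z^{-m}$ we use the modified products
\begin{equation}\label{eq:prod}
T_{i_1\dots i_s}(z_1,\dots,z_s)=\prod_{a<b}F_{i_ai_b}(z_b/z_a)\;T_{i_1}(z_1)\cdots T_{i_s}(z_s).
\end{equation}
Algebra $\cZ$ has generators $T_{i,m}$ and, in terms of these products, the relations
\begin{equation}\label{eq:Z}
\Quad_{ij}(T)=-\delta_{ij}\kappa\bigl(z\delta(C^2z/w)+w\delta(C^2w/z)\bigr),\qquad
\Ser_{ij}(T)=\Sym\rho_{ij}\,T_j(w).
\end{equation}
It is defined over the domain
\[
R=A\bigl[C^{\pm1},\kappa,(1+C^{2r})^{-1}\mid r\ge1\bigr]\subset\C(C).
\]
The only relation between $C$ and $\kappa$ is $(q-q^{-1})\kappa=q^2C^2-1$. Thus, besides generic values, we may specialize to $q^{1/2}=C=1$ with arbitrary $\kappa$. For comparison with $\cK$ and $\E$ we extend scalars to $R'=\C[C^{\pm1},(1+C^{2r})^{-1}\mid r\ge1]$.

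\begin{prop}\label{prop:split}
Set $Y_i^\pm(z)=Y_{i,0}^\pm\exp\bigl(\sum_{r>0}H_{i,\pm r}z^{\mp r}/(1+C^{2r})\bigr)$. The formula
\[
E_i(z)=Y_i^-(z)T_i(z)Y_i^+(z)
\]
identifies admissible $\cK$ modules with admissible $\cH\otimes_{R'}\cZ$ modules.
\end{prop}

\begin{proof}
By \eqref{eq:KK}, the current $Y_j^-(w)$ has the same commutation relations with $H_{i,r}$ ($r>0$) and $Y_{i,0}^+$ as those required of $E_j(w)$. The same is true of $Y_j^+(w)$ with $H_{i,-r}$ and $Y_{i,0}^-$. So the relations between $\cH$ and $E_j(w)$ say exactly that $T_j(w)$ commutes with $\cH$. Since $Y_i^+(z)Y_j^-(w)=F_{ij}(w/z)Y_j^-(w)Y_i^+(z)$, we then have
\[
E_{i_1}(z_1)\cdots E_{i_s}(z_s)=\prod_aY_{i_a}^-(z_a)\cdot T_{i_1\dots i_s}(z_1,\dots,z_s)\cdot\prod_aY_{i_a}^+(z_a).
\]
Moreover $Y_i^-(z)Y_i^-(C^2z)=K_i^-(z)$ and $Y_i^+(z)Y_i^+(C^2z)=K_i^+(C^2z)$. Cancelling the invertible factors $Y^\pm$ turns \eqref{eq:EE} and \eqref{eq:EEE} into \eqref{eq:Z}.
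\end{proof}

\begin{rem}
For $i=j$, divide the first relation in \eqref{eq:Z} by $z-w$. The structure function becomes
\[
\frac{(1-q^2x)F_{ii}(x)}{q(1-x)}=\exp\Bigl(\sum_{r>0}\frac{(1-q^{-2r})(1-q^{2r}C^{2r})}{1+C^{2r}}\frac{x^r}{r}\Bigr).
\]
So a multiple of $T_i(z)$ is a deformed Virasoro current \cite{SKAO} with parameters $q^{-2}$ and $q^{-2}C^{-2}$.
\end{rem}

\subsection{Homomorphism to $\E$}
Let $\F^D$ be the $\cH$ module with $C=q^{-1}$ induced from a vector $1$ with $Y_{i,0}^+1=1$ and $H_{i,r}1=0$ for $r>0$. We denote the currents $K_i^\pm(z)$ acting on it by $\sK_i^\pm(z)$.

In the toroidal case, and for all but finitely many values of $C$, the next lemma is \cite[Corollary~3.7]{FJM}. We give a direct proof which needs no such restrictions.

\begin{lem}\label{lem:bdry}
Let $V$ be an admissible $\E$ module and $C=\gamma/q$. Then $V\otimes\F^D$ is a $\cK$ module, with
\begin{gather*}
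E_i(z)=\Lambda_i^+(z)+\Lambda_i^-(z),\qquad \Lambda_i^+(z)=e_i(z/q)\otimes\sK_i^-(z),\qquad \Lambda_i^-(z)=\ft_i(qz)\otimes\sK_i^+(z),\\
K_i^+(z)=\psi_i^+(z/C)^{-1}\otimes\sK_i^+(z),\qquad K_i^-(z)=\psi_i^-(z/q)\otimes\sK_i^-(z),
\end{gather*}
and with $Y_{i,0}^\pm$ acting as $s_i^{-1}\otimes Y_{i,0}^\pm$.
\end{lem}

\begin{proof}
Relations \eqref{eq:KK} and \eqref{eq:KE}, and those for $Y^\pm_{i,0}$, follow by multiplying the exchange factors. They hold for $\Lambda^+$ and $\Lambda^-$ separately. Each of the families $\Lambda^+$, $\Lambda^-$ satisfies \eqref{eq:ee}. The commutator $[e_i,f_j]$ gives
\begin{equation}\label{eq:order}
\begin{gathered}
\Lambda_i^+(z)\Lambda_j^-(w)=G_{ji}(z/w)^{-1}\Lambda_j^-(w)\Lambda_i^+(z)-\delta_{ij}\Omega(z,w),\\
(q-q^{-1})\Omega(z,w)=\delta(q^2w/z)\sK_i^-(z)\sK_i^+(w)-\delta(C^2z/w)K_i^-(z)K_i^+(w).
\end{gathered}
\end{equation}
Multiplication by $z-q^2w$ kills the first term of $\Omega$, and \eqref{eq:EE} follows.

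It remains to compute the mixed terms of $\Ser_{ij}(E)$. We use \eqref{eq:order} to move every $\Lambda^-$ to the left of every $\Lambda^+$. Put $g(y)=(1-qy)/(q-y)$, so that $G_{ij}(x)=g(\tau_{ij}x)$.

Suppose first that the two currents of color $i$ have the same sign. By the identity
\[
1-[2]g(y_2)+g(y_1)g(y_2)=-\frac{(q-q^{-1})(y_1-q^2y_2)}{(q-y_1)(q-y_2)},
\]
the coefficient of the ordered product is $z_1-q^2z_2$ times a symmetric series. Since the product $(z_1-q^2z_2)\Lambda_i^\pm(z_1)\Lambda_i^\pm(z_2)$ is antisymmetric, these terms vanish under $\Sym$.

Now let $a=\Lambda_i^+(z_1)$, $b=\Lambda_i^-(z_2)$, $X=\Lambda_j^\pm(w)$ and $\Omega=\Omega(z_1,z_2)$. The remaining terms are $\Sym\Sigma^\pm$, where
\[
\Sigma^\pm=(ab+ba)X-[2](aXb+bXa)+X(ab+ba).
\]
Put $x=z_1/z_2$. Put $y=\tau_{ij}w/z_2$ for the sign $+$, and $y=\tau_{ji}z_1/w$ for the sign $-$. Reordering gives
\begin{align*}
\Sigma^+&=b(\xi\,aX+\xi'Xa)-(1-[2]g(y)^{-1})\Omega X-X\Omega,\\
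\Sigma^-&=(\xi\,Xb+\xi'\,bX)a-\Omega X-(1-[2]g(y)^{-1})X\Omega,
\end{align*}
where, with $\eta=[2](q^2-1)/\bigl((q^2-x)(1-qy)\bigr)$,
\begin{align*}
\xi&=1+G_{ii}(x)^{-1}-[2]G_{ii}(x)^{-1}g(y)^{-1}=\eta\,(qx-y),\\
\xi'&=\bigl(1+G_{ii}(x)^{-1}\bigr)g(y)^{-1}-[2]=\eta\,(qy-x).
\end{align*}
Hence the first bracket in $\Sigma^\pm$ is a multiple of $\Quad_{ij}(\Lambda^\pm)=0$. Exchanging $X$ with $\sK_i^-(z_1)\sK_i^+(z_2)$ produces the factor $g(y)g(q^{-2}y)$. So the first term of $\Omega$ contributes a multiple of
\[
(g(y)-[2])g(q^{-2}y)+1=0.
\]
By \eqref{eq:KE}, the second term of $\Omega$ contributes $\rho_{ij}K_i^-(z_1)XK_i^+(z_2)$. This proves \eqref{eq:EEE}.
\end{proof}

\begin{thm}\label{thm:hom}
There is a homomorphism $\widetilde\cZ\to\widetilde\E$ of algebras over $R'$, with $\gamma=qC$, given by
\begin{equation}\label{eq:hom}
\begin{gathered}
T_i(z)\mapsto\psi_i^-(z/q)^{-1}e_i(z/q)\Psi_i(z)-f_i(z/C)\Psi_i(z/C^2)^{-1},\\
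\Psi_i(z)=s_i\exp\Bigl((q-q^{-1})\sum_{r>0}\frac{h_{i,r}z^{-r}}{C^r+C^{-r}}\Bigr).
\end{gathered}
\end{equation}
\end{thm}

\begin{proof}
Let $V$ be an admissible $\E$ module. By Lemma~\ref{lem:bdry} and Proposition~\ref{prop:split}, algebra $\cZ$ acts on $V\otimes\F^D$ and commutes with $\cH$. Hence it acts on the quotient by the images of all $H_{i,-r}$ ($r>0$) and $Y_{i,0}^--1$. The module $\F^D$ is free of rank one over the commutative algebra generated by $H_{i,-r}$ and $(Y_{i,0}^-)^{\pm1}$. Therefore $v\mapsto v\otimes1$ identifies $V$ with this quotient.

In the quotient, a factor $Y_i^-(z)$ on the far left may be dropped, and a factor $1\otimes\sK_i^-(z)$ on the far left may be replaced by $\psi_i^-(z/q)^{-1}\otimes1$. Also $Y_i^+(z)^{-1}(v\otimes1)=\Psi_i(z)v\otimes1$. So $T_i(z)$ acts on $V$ as
\[
\bigl(\psi_i^-(z/q)^{-1}e_i(z/q)+\ft_i(qz)\bigr)\Psi_i(z).
\]
This is \eqref{eq:hom}, because $\Psi_i(z)\Psi_i(z/C^2)=\psi_i^+(z/C)$.
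\end{proof}

\section{Flatness}\label{sec:flat}

\subsection{PBW theorem}
We define a linear map $x\mapsto\tilde x$ from the free $A$ algebra on the $e_{i,m}$ to $M_N(\cZ)$ by
\[
e_{i_1}(z_1)\cdots e_{i_s}(z_s)\mapsto T_{i_1\dots i_s}(z_1,\dots,z_s)\,v.
\]
We assign to a word in the $T_{i,m}$ the weight $\alpha_{i_1}+\dots+\alpha_{i_s}$. Let $M^{(\beta)}\subset M_N(\cZ)$ be the $R$ span of the words with weights in $\beta-2Q_+$, and let $M^{(<\beta)}=\sum_jM^{(\beta-2\alpha_j)}$.

\begin{thm}\label{thm:pbw}
Let $x_\nu$ be elements of the free algebra, homogeneous in weight and degree, whose reductions form a basis of $M_N(\fn)$. Then the following hold.
\begin{enumerate}
\item[(i)] The $\tilde x_\nu$ form a basis of $M_N(\cZ)$ over $R$.
\item[(ii)] The map $x\mapsto\tilde x$ induces isomorphisms $M_N(\cN)_\beta\otimes_AR\to M^{(\beta)}/M^{(<\beta)}$.
\item[(iii)] The maps $M_N(\cZ)\to M_N(\E)$ and $\widetilde\cZ\to\widetilde\E$ given by \eqref{eq:hom} are injective over $R'$.
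\end{enumerate}
\end{thm}

\begin{proof}
\emph{The $x_\nu$ span $M_N(\cN)$.} Consider words of fixed weight and degree. If $m\ge l+2$, the quadratic relations express $e_{i,m}e_{j,l}$ through products whose second index is larger than $l$. This raises the degree of one tail and leaves the others unchanged. Since tails have degree at most $N$, the process terminates. So $M_N(\cN)$ is spanned by the words $e_{i_1,m_1}\cdots e_{i_s,m_s}$ with $m_a\le m_{a+1}+1$ and $m_s\le N$. There are finitely many such words of given weight and degree, and Nakayama's lemma applies.

\emph{The $\tilde x_\nu$ span $M_N(\cZ)$.} The non-constant terms of the factors $F$ in \eqref{eq:prod} only raise the degrees of tails. Hence words with a tail of degree greater than $N$ are mapped to zero. Inverting these factors, we also see that the $\tilde x$ with $x$ of weight $\beta$ span the same module as the words in $T$ of weight $\beta$.

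Insert one of the relations \eqref{eq:ee} into a product of currents. The factors $F$ joining its variables to the other variables are the same for all terms of the relation. So its image is computed by \eqref{eq:Z} and lies in $M^{(<\beta)}$. Thus the map in (ii) is well defined and surjective. By induction on $\beta$, the $\tilde x_\nu$ with weights in $\beta-2Q_+$ span $M^{(\beta)}$.

\emph{Independence.} Suppose that a finite sum $\sum a_\nu\tilde x_\nu$, $a_\nu\in R'$, maps to zero in $M_N(\E)$. Then it kills $(\F^{\otimes\ell})_{\ge-N}$ for all $\ell$. On $\F^{\otimes\ell}$ the element $C$ acts as a power $C_\ell$ of $q$. The operators \eqref{eq:hom} preserve the $A$ form and reduce to $e_i(z)-f_i(z)$.

So the reduction of $\tilde x_\nu$ acts on $\bar\F^{\otimes\ell}$ as $x_\nu$ plus operators of smaller weight. By Lemma~\ref{lem:sep}, these reductions are linearly independent for large $\ell$. The $A$ form is free, so the operators $\tilde x_\nu$ themselves are independent over $A$, and hence over $\C$. Therefore $a_\nu(C_\ell)=0$ for all large $\ell$, and $a_\nu=0$. This proves (i)--(iii).
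\end{proof}

Since $M_N(\cZ)$ is free over $R$, the $\tilde x_\nu$ remain a basis after every specialization.

\subsection{The limit $q\to1$}
If $C=q^{k-1}$ and $q\to1$, then $\kappa\to k$.

\begin{thm}\label{thm:limit}
At $q^{1/2}=C=1$, $\kappa=k$, the assignment $T_i(z)\mapsto e_i(z)-f_i(z)$ identifies $\cZ$ with $U(\kh)/(c-k)$.
\end{thm}

\begin{proof}
At this point $F_{ij}=1$ and $\rho_{ij}=-\delta(z_1/z_2)\delta(\tau_{ij}w/z_1)$. Writing $c$ for $\kappa$, the relations \eqref{eq:Z} say that $T_i$ and $T_j$ commute if $a_{ij}=0$, and otherwise
\begin{equation}\label{eq:cl}
\begin{aligned}
(z-\tau_{ij}w)[T_i(z),T_j(w)]&=-2\delta_{ij}\,c\,z\delta(z/w),\\
\Sym[T_i(z_1),[T_i(z_2),T_j(w)]]&=-\delta(z_1/z_2)\delta(\tau_{ij}w/z_1)T_j(w)\qquad(a_{ij}=-1).
\end{aligned}
\end{equation}
Let $\mathfrak l$ be the Lie algebra with these relations and with $c$ central. In $\gh$ we have
\[
[e_{i,m},f_{j,l}]=\delta_{ij}(h_{i,m+l}+m\delta_{m,-l}c),\qquad [h_{i,r},e_{j,l}]=a_{ij}\tau_{ij}^re_{j,l+r},
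\]
so the currents $e_i(z)-f_i(z)$ satisfy \eqref{eq:cl}. This gives a map $\mathfrak l\to\kh$.

Choose Lie words $x$ in the $e_{i,m}$ which form a basis of $\fn$. The leading terms of \eqref{eq:cl} are the defining relations of $\fn$. By induction on length, the same words in the $T_{i,m}$, together with $c$, span $\mathfrak l$. The image of such a word is $x+\omega x$ plus terms of smaller height. By \eqref{eq:k}, these images and $c$ form a basis of $\kh$. Hence $\mathfrak l=\kh$.
\end{proof}

The obstruction to a classical limit noticed in \cite[Remark~3.1]{FJM} thus lies entirely in the factor $\cH$.

\section{Zhu algebra and irreducible modules}\label{sec:zhu}

\subsection{Classification}
The split $\imath$quantum group $\Ui$ is the algebra with generators $B_i$, $i\in I$, and relations
\begin{equation}\label{eq:iSerre}
B_iB_j=B_jB_i\quad(a_{ij}=0),\qquad B_i^2B_j-[2]B_iB_jB_i+B_jB_i^2=-B_j\quad(a_{ij}=-1).
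\end{equation}

\begin{thm}\label{thm:zhu}
In the finite case, $B_i\mapsto T_{i,0}$ gives an isomorphism $\Ui\cong\Zhu(\cZ)$ of algebras over $R$. In the toroidal case it extends to an isomorphism
\[
\Ui\otimes R'[c_1,c_2,\dots]\cong\Zhu(\cZ)
\]
of algebras over $R'$, where the $c_r$ are central and algebraically independent.
\end{thm}

The proof is given in the next two subsections.

\begin{cor}\label{cor:class}
Fix $C\in\C^\times$ with $C^{2r}\ne-1$ for all $r\ge1$. Let $\mathbf Z=\Ui$ in the finite case and $\mathbf Z=\Ui\otimes\C[c_1,c_2,\dots]$ in the toroidal case.
\begin{enumerate}
\item[(i)] Up to shift of degree, the irreducible admissible modules of $\cZ$ and of $\cK$ correspond bijectively to the irreducible modules of $\mathbf Z$ and of $\mathcal T\otimes\mathbf Z$, respectively.
\item[(ii)] The universal admissible $\cZ$ module with top component $W$ is isomorphic to $U(\fn_{<0})\otimes W$ as a graded space. In the finite case its graded dimension is $\dim W\prod_{m\ge1}(1-t^{-m})^{-\dim\fk}$.
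\end{enumerate}
\end{cor}

\begin{proof}
Proposition~\ref{prop:split} gives $\Zhu(\cK)=\mathcal T\otimes\Zhu(\cZ)$, and (i) follows. For (ii), let $x$ and $x'$ have weights $\beta$ and $\beta'$, with $\deg x'=0$. A non-constant term of a factor $F$ joining $x$ to $x'$ makes the degree of the tail $x'$ positive. So in $M_0(\cZ)$ we have
\begin{equation}\label{eq:mult}
\widetilde{xx'}=q^{(\beta,\beta')/2}\,\tilde x\cdot\tilde x'.
\end{equation}
Since $M_0(\fn)=U(\fn_{<0})\otimes U(\fn_0)$, Theorem~\ref{thm:pbw} shows that $M_0(\cZ)$ is a free right $\Zhu(\cZ)$ module on a lift of a basis of $U(\fn_{<0})$.
\end{proof}

\subsection{The finite case}
Apply \eqref{eq:Z} to $v\in M_0(\cZ)$ and take the constant term in all variables. Only the constant terms of the $F_{ij}$ contribute, and in the Serre relation their product is $1$. The right-hand side of that relation gives
\[
\frac{2q^{-1}-[2]}{q-q^{-1}}\,T_{j,0}=-T_{j,0}.
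\]
So, in both cases, the $T_{i,0}$ satisfy \eqref{eq:iSerre} in $\Zhu(\cZ)$.

In the finite case $U(\fn_0)$ is presented by the $e_{i,0}$ and the Serre relations. Choose words in the $e_{i,0}$ which form a basis. By Nakayama's lemma they span the $A$ algebra defined by the $q$-Serre relations. By induction on length, the same words in the $B_i$ span $\Ui$. By Theorem~\ref{thm:pbw} and \eqref{eq:mult}, their images form a basis of $\Zhu(\cZ)$. This proves Theorem~\ref{thm:zhu} in the finite case.

\subsection{The toroidal case}
Put $\cA=\Zhu(\cZ)$ and $P=R'[p_r\mid r\ne0]$. By Theorem~\ref{thm:pbw}\,(iii) and Proposition~\ref{prop:hor}, $\cA$ is a subalgebra of $\U\otimes P$. By \eqref{eq:hom}, the element $T_{i,0}$ becomes
\[
B_i=x_i+y_i\in\U,\qquad x_i=s_i^2e_{i,0}s_i,\qquad y_i=-f_{i,0}s_i^{-1}.
\]
Let $\U^0$ be the span of the monomials $s_\mu$ in the $s_i$, where $\mu\in Q/\Z\boldsymbol\delta$. Let $\mathbf Y=\bigoplus_{\beta\in Q_+}\mathbf Y_\beta$ be the subalgebra generated by the $y_i$, with $y_i\in\mathbf Y_{\alpha_i}$. It is isomorphic to $\U^+$. We have
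\begin{equation}\label{eq:xy}
y_jx_i-q^{a_{ij}}x_iy_j\in\delta_{ij}\U^0.
\end{equation}
Hence a word in the $B_i$ equals the same word in the $x_i$ plus ordered terms with fewer letters $x_i$. The triangular decomposition of $\U$ now shows that $\Ui$ embeds into $\U$, and that multiplication
\begin{equation}\label{eq:iwa}
\Ui\otimes\U^0\otimes\mathbf Y\to\U
\end{equation}
is bijective. This is the quantum Iwasawa decomposition of \cite{Ko,Le}.

\begin{lem}\label{lem:normal}
Let $0\neq y\in\mathbf Y_\beta$ satisfy $yy_i=q^{m_i}y_iy$ for all $i$, with $m_i\in\Z$. Then $\beta=0$.
\end{lem}

\begin{proof}
The equations are linear with coefficients in $A$, so they have a solution in the $A$ form with non-zero reduction. This reduction is central in $U(\fn_+)$, where $\fn_+\subset\mathfrak{sl}_n[D]$ is the positive part of $\widehat{\mathfrak{sl}}_n$. Suppose $\beta\ne0$. Then its symbol is a non-zero invariant in $S^m(\fn_+)$ with $m\ge1$.

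View the symbol as a polynomial in $D_1,\dots,D_m$ with values in $\mathfrak{sl}_n^{\otimes m}$. Evaluation at $m$ distinct non-zero points maps $\fn_+$ onto $\mathfrak{sl}_n^{\oplus m}$. So the value at such points is invariant under $\mathfrak{sl}_n^{\oplus m}$, and therefore zero. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:self}
Let $X\in\U$. If $[X,B_i]\in\Ui$ for all $i$, then $X\in\Ui$. If $[X,B_i]=0$ for all $i$, then $X\in\C$.
\end{lem}

\begin{proof}
Grade the space \eqref{eq:iwa} by the height in $\mathbf Y$. Let $b\in\Ui$ and $y\in\mathbf Y_\beta$. In $bs_\mu yx_i$, move $x_i$ to the left of $s_\mu$ by \eqref{eq:xy}, and replace it by $B_i-y_i$. We find that, modulo terms of height at most that of $\beta$,
\[
[bs_\mu y,B_i]\equiv bs_\mu\bigl(yy_i-q^{(\beta+\mu,\alpha_i)}y_iy\bigr).
\]
Write $X=\sum bs_\mu y_{b,\mu,\beta}$, where $b$ runs over a basis of $\Ui$. Each non-zero $y_{b,\mu,\beta}$ of maximal height then satisfies the hypothesis of Lemma~\ref{lem:normal} with $m_i=(\beta+\mu,\alpha_i)$. So the maximal height is $0$. The same equations now give $(\mu,\alpha_i)=0$ for all $i$, that is, $s_\mu=1$. Thus $X\in\Ui$.

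For the filtration by length, the associated graded algebra of $\Ui$ is $\U^+$. It has trivial center by Lemma~\ref{lem:normal}, and the second assertion follows.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:zhu}]
The Lie algebra $\fn_0$ is the sum of $\fn_+$ and the scalar matrices $D^r$, $r>0$. So $U(\fn_0)$ has the same weight multiplicities as $\U^+[p_r\mid r>0]$. The image of $\Zhu(\cN)\otimes\C$ in $\Zhu(\E)$ contains the latter algebra. The weight multiplicities of $\Zhu(\cN)\otimes\C$ are at most those of $U(\fn_0)$. Hence
\[
\Zhu(\cN)\otimes\C=\U^+[p_r\mid r>0].
\]
Lift each $p_r$, $r>0$, to the free algebra. By Theorem~\ref{thm:pbw}\,(ii) and \eqref{eq:mult}, $\cA$ is a free left $\Ui\otimes R'$ module on the monomials $\tilde p_1^{\,m_1}\tilde p_2^{\,m_2}\cdots$. Let $\cA_r$ be the submodule spanned by the monomials in $\tilde p_1,\dots,\tilde p_r$.

We show by induction that $\cA_r=\Ui\otimes P_r$ for a polynomial subalgebra $P_r=R'[c_1,\dots,c_r]$ of $P$. This is clear for $r=0$. Since $p_r$ commutes with $e_{i,0}$ and $(\boldsymbol\delta,\alpha_i)=0$, formula \eqref{eq:mult} gives
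\[
[\tilde p_r,B_i]\in\sum_jM^{(r\boldsymbol\delta+\alpha_i-2\alpha_j)}.
\]
None of the weights on the right lies in $r\boldsymbol\delta+Q_+$. Therefore $[\tilde p_r,B_i]\in\cA_{r-1}=\Ui\otimes P_{r-1}$.

Extend a $\C$ basis of $P_{r-1}$ to a basis $\{\nu\}$ of $P$, and write $\tilde p_r=\sum X_\nu\otimes\nu$. By Lemma~\ref{lem:self}, $X_\nu\in\Ui$ if $\nu\in P_{r-1}$, and $X_\nu\in\C$ otherwise. So $\tilde p_r\in c_r+\cA_{r-1}$ for some $c_r\in P$. It follows that
\[
\cA_r=\bigoplus_m\cA_{r-1}\tilde p_r^{\,m}=\bigoplus_m\cA_{r-1}c_r^m,
\]
which completes the induction.
\end{proof}

\section{Characters in the finite case}\label{sec:char}

In this section $\g$ is of type ADE and of rank at least two, with Coxeter number $h$. The Lie algebra $\fk$ is semisimple. It equals $\mathfrak{so}_n$, $\mathfrak{so}_n\oplus\mathfrak{so}_n$, $\mathfrak{sp}_8$, $\mathfrak{sl}_8$, $\mathfrak{so}_{16}$ in types $A_{n-1}$, $D_n$, $E_6$, $E_7$, $E_8$. Let $(\ ,\ )$ be the normalized invariant form of $\g$. From this list, the restriction of $k(\ ,\ )$ to a simple factor of $\fk$ is critical exactly when $k$ equals
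\[
k_c=1-h/2.
\]
We now specialize $q^{1/2}=e^{\hbar/2}$ and $C=q^{k-1}$, where $\hbar$ is a formal variable.

\begin{thm}\label{thm:rigid}
Let $k\in\C\setminus\{k_c\}$. For each $m\ge1$, the completions of $\cZ$ and of $U(\kh)/(c-k)$ over $\C[\hbar]/(\hbar^m)$ are isomorphic as graded algebras. The isomorphisms are compatible for different $m$, and for $m=1$ the isomorphism is that of Theorem~\ref{thm:limit}.
\end{thm}

In the proof we treat $k$ as a variable and set
\[
S=\C[k,(k-k_c)^{-1}],\qquad S_m=S[\hbar]/(\hbar^m).
\]

\subsection{Locality}

\begin{lem}\label{lem:local}
The series $F_{ij}(x)$ is the expansion of an element of $1+\hbar\mathcal O$, where $\mathcal O=S[x^{\pm1},(1-x)^{-1}][[\hbar]]$. In $\mathcal O$ we have $F_{ij}(x)=G_{ij}(x)F_{ij}(1/x)$.
\end{lem}

\begin{proof}
Drop the indices. By \eqref{eq:F}, each coefficient of $\log F$ in $\hbar$ is a constant plus $\sum_{r>0}\pi(r)x^r$ with $\pi$ a polynomial. This gives the first assertion.

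The substitution $x\mapsto C^2x$ is an automorphism of $\mathcal O$ which is the identity modulo $\hbar$. So the equation $F(x)F(C^2x)=G(x)$ has only one solution in $1+\hbar\mathcal O$. Since $G(x)G(1/x)=1$, the element $F(C^2/x)^{-1}$ is also a solution. Hence $F(C^2x)=F(1/x)^{-1}$, and the second assertion follows.
\end{proof}

For $a_{ij}\neq0$ put $\varphi_{ij}(z,w)=(z-q^{a_{ij}}w)F_{ij}(w/z)$. Over $S_m$ it lies in $S_m[z^{\pm1},w^{\pm1},(z-w)^{-1}]$, and it is congruent to $z-w$ modulo $\hbar$. By Lemma~\ref{lem:local}, the quadratic relation reads
\begin{equation}\label{eq:loc}
(\iota_{z,w}\varphi_{ij})T_i(z)T_j(w)-(\iota_{w,z}\varphi_{ij})T_j(w)T_i(z)=\text{a scalar distribution}.
\end{equation}
Here $\iota_{z,w}$ and $\iota_{w,z}$ are the expansions in $w/z$ and in $z/w$. The right-hand side is a finite combination of derivatives of $\delta(z/w)$.

So the $T_i(z)$ are mutually local fields on the free $S_m$ module $\bigoplus_NM_N(\cZ)$. Together with the scalar fields $z^{\pm1}$ they generate, under the products $a_{(r)}b$, a vertex algebra $\cV_m$ over $S_m$, see \cite{Kac}. The coefficients of all its fields lie in $\widetilde\cZ$. Let $V$ be the vacuum $\kh$ module of level $k$ over $S$. By Theorem~\ref{thm:limit} we have $\cV_1=V[z^{\pm1}]$; injectivity is seen by applying the fields to the vacuum vector.

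\subsection{Flatness of the vertex algebra}
We must show that division by $\hbar$ produces no new fields. This uses a local form of the Serre relation.

Call a series of operators \emph{regular} if, on each vector, the powers of every variable are bounded from below. Let $a_{ij}=-1$. Working over $R$, set $\Delta=(z_1-C^2z_2)(z_2-C^2z_1)$ and
\[
\Pi(z_1,z_2,w)=\Delta\,\frac{z_1-q^2z_2}{z_1-z_2}\,(z_1-w/q)(z_2-w/q)\,T_{iij}(z_1,z_2,w).
\]
By the quadratic relations the numerator is regular and antisymmetric in $z_1$, $z_2$. So $\Pi$ is regular and symmetric.

\begin{lem}\label{lem:wheel}
We have $\Pi=\pi\,T_j(w)+\Delta\,\Pi_1$, where $\pi\in R[z_1,z_2,w]$, the series $\Pi_1$ is regular, and
\[
\Pi_1(w/q,qw,w)\in R\,w^2T_j(w).
\]
\end{lem}

\begin{proof}
All modules $M_N(\cZ)$ are free over the domain $R$. By \eqref{eq:Z}, the series
\[
(z_1-q^2z_2)T_{ii}(z_1,z_2)+\kappa\Bigl(\frac{z_1}{1-C^{-2}z_2/z_1}+\frac{z_2}{1-C^2z_2/z_1}\Bigr)
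\]
is regular. Together with \eqref{eq:F} this gives
\[
\Pi(z,C^2z,w)=\kappa C^2(1+C^2)\,z^2(z-w/q)(C^2z/q-w)\,T_j(w).
\]
Let $\pi$ be the scalar factor on the right, with $z$ replaced by $(z_1+z_2)/(1+C^2)$. Then $\Pi-\pi T_j(w)$ is symmetric and vanishes at $z_2=C^2z_1$. Hence it is divisible by $\Delta$.

The Serre relation implies the wheel condition $\Pi(w/q,qw,w)=0$. This is \cite[Proposition~3.3]{FJM}, transported by Proposition~\ref{prop:split}. Its proof uses only matrix coefficients of the currents of the two colors $i$, $j$, and its hypothesis $C^2\ne\pm1,q^{\pm2}$ holds because $C$ is a variable. So $\Pi_1(w/q,qw,w)=a\,w^2T_j(w)$ with $a$ in the fraction field of $R$. Since $T_{j,0}v$ belongs to a basis of $M_0(\cZ)$, we have $a\in R$.
\end{proof}

\begin{lem}\label{lem:Vflat}
The map $\cV_m/\hbar\cV_m\to\cV_1$ is bijective. The kernel of the surjection $\cV_{m+1}\to\cV_m$ is $\hbar^m\cV_{m+1}\cong\cV_1$.
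\end{lem}

\begin{proof}
Put $\bar\cV=\cV_m/\hbar\cV_m$ and $b_i(z)=z^{-1}T_i(z)$. Let $O\subset\bar\cV$ be the $S[z^{\pm1}]$ span of $1$ and the $b_j$. It maps injectively to $\cV_1$. We claim that
\begin{equation}\label{eq:claim}
b_{i(r)}b_j\in O\quad(r\ge1),\qquad b_{i(0)}b_{i(0)}b_j\in O\quad(a_{ij}=-1).
\end{equation}

If $a_{ij}=0$, then $b_i$ and $b_j$ commute. Otherwise expand $\varphi_{ij}=\sum_l\varphi_l(w)(z-w)^l$. Multiply \eqref{eq:loc} by $(z-w)^{r-1}/(zw)$ and take the residue in $z$. This shows that $\sum_l\varphi_l\,b_{i(l+r-1)}b_j$ is a scalar field. Since $\varphi_l\equiv\delta_{l,1}$ modulo $\hbar$, the first inclusion follows.

For the second one write $\Pi=\phi\cdot b_i(z_1)b_i(z_2)b_j(w)$, where
\[
\phi=z_1z_2w\,\Delta\,\frac{\varphi_{ii}(z_1,z_2)}{z_1-z_2}\,\varphi_{ij}(z_1,w)\varphi_{ij}(z_2,w).
\]
Substitute $z_a=w+x_a$. Both $\phi$ and $\Delta$ are invertible in $S_m[w^{\pm1}]((x_1))((x_2))$, because they are invertible modulo $\hbar$. Let $Y$ be the vertex operation of $\cV_m$. A product of local fields, multiplied by a high power of the differences of the variables, is regular, and its Taylor expansion is given by $Y$. So Lemma~\ref{lem:wheel} gives
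\[
\phi\,Y(b_i,x_1)Y(b_i,x_2)b_j=\pi\,T_j(w)+\Delta\,\Pi_1(w+x_1,w+x_2,w).
\]
Therefore all Taylor coefficients of $\Pi_1$ belong to $\cV_m$. Consequently, in $\bar\cV$,
\[
\Pi_1(w,w,w)=\Pi_1(w/q,qw,w)\in O.
\]
Now divide the Taylor expansion by $\phi$ and pass to $\bar\cV$, where $\Delta/\phi=1/(z_1z_2wx_1x_2)$. The coefficient of $x_1^{-1}x_2^{-1}$ gives the second inclusion in \eqref{eq:claim}.

Since $O$ injects into $\cV_1$, the products \eqref{eq:claim} take their classical values. By skew-symmetry $b_{i(0)}b_i=0$ in $\bar\cV$. By the commutator formula, the modes of the $b_i$ acting on $\bar\cV$ satisfy \eqref{eq:cl}. By the proof of Theorem~\ref{thm:limit}, they define an action of $\kh$ of level $k$. This module is generated by $S[z^{\pm1}]\cdot1$, which is killed by $\fk[t]$. So $\bar\cV$ is a quotient of $V[z^{\pm1}]=\cV_1$, and the first assertion follows.

Thus a field in $\cV_{m+1}$ which is divisible by $\hbar$ as an operator is divisible by $\hbar$ in $\cV_{m+1}$. Since the fields act on a free module, iteration gives the second assertion.
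\end{proof}

\subsection{Rigidity}
The space $\cV_1=V[z^{\pm1}]$ is a module over the current Lie conformal algebra $\Cur\fk$.

\begin{lem}\label{lem:H2}
Every $2$-cocycle of $\Cur\fk$ with values in $\cV_1$ is cohomologous to a cocycle $(a,b)\mapsto\lambda\langle a,b\rangle\cdot1$, where $\langle\ ,\ \rangle$ is an $S$ valued invariant form on $\fk$.
\end{lem}

\begin{proof}
By \cite{BKV} there is an exact sequence
\[
\widetilde H^2\to H^2(\Cur\fk,\cV_1)\to\widetilde H^3\xrightarrow{\ \partial\ }\widetilde H^3,
\]
where $\widetilde H^\bullet=H^\bullet(\fk[t],V)[z^{\pm1}]$ is the cohomology with cochains that are continuous in the $t$-adic topology. The cochain complex of $V$ is the direct sum of its components of total conformal weight $l\ge0$. Each of them is a finite complex of free $S$ modules of finite rank. For $l=0$ it is the complex of $\fk$ with trivial coefficients.

At a non-critical level, the relative cohomology $H^\bullet(\fk[t],\fk;V)$ is one-dimensional \cite{FT}. Indeed, by the Casimir operator, weight $l$ can contribute for a simple factor only if $l(k-k_c)=0$, and the K\"unneth formula handles several factors. The absolute cohomology is the tensor product of the relative one with $H^\bullet(\fk)$. So the components with $l>0$ are acyclic at every maximal ideal of $S$, and hence acyclic.

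Thus $\widetilde H^\bullet=H^\bullet(\fk)\otimes S[z^{\pm1}]$, and $\partial$ acts on it as $d/dz$. We get $\widetilde H^2=0$ and $\ker\partial=H^3(\fk)\otimes S$. The cocycle $\lambda\langle a,b\rangle$ is mapped to a non-zero multiple of the class of $\langle[a,b],a'\rangle$, and these classes span $H^3(\fk)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We construct compatible fields $J^a(z)=\sum_l J^a_lz^{-l-1}\in\cV_m$, linear in $a\in\fk$, with $\deg J^a_l=l$, such that
\begin{equation}\label{eq:J}
[J^a{}_\lambda J^b]=J^{[a,b]}+\lambda\langle a,b\rangle
\end{equation}
for an $S_m$ valued invariant form $\langle\ ,\ \rangle$. For $m=1$ we take the currents of $\kh$ and the form $k(\ ,\ )$.

Given a solution in $\cV_m$, lift the fields to $\cV_{m+1}$ and lift the form to an invariant form. By Lemma~\ref{lem:Vflat}, the error in \eqref{eq:J} has values in $\hbar^m\cV_{m+1}\cong\cV_1$. By the Jacobi identity it is a $2$-cocycle. By Lemma~\ref{lem:H2}, it can be removed by changing the fields and the form by multiples of $\hbar^m$. The equation for the correction is homogeneous, so we may keep only the component with $\deg J^a_l=l$.

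In the limit, the form on a simple factor $\fk_s$ equals $k_s(\ ,\ )$, where $k_s\in k+\hbar S[[\hbar]]$. We claim that $k_s=k$. It suffices to check this for $k=2\ell$, $\ell\ge1$.

For such $k$ the $J^a_l$ act on $\F^{\otimes\ell}$, taken over $\C[[\hbar]]$. Its graded components are free of finite rank, and they have the same $\fk$ weights as their reductions. Since $\bar\F^{\otimes\ell}$ is integrable, the weights in degree $-j$ have length $O(\sqrt j)$. Let $v$ be a highest weight vector for $\fk$ in the top component, of weight $\nu$, and let $\theta$ be the highest root of $\fk_s$. Consider the $\mathfrak{sl}_2$ triple with $e=J_1^{a_{-\theta}}$ and $f=J_{-1}^{a_\theta}$, where $a_{\pm\theta}$ are root vectors. We have $ev=0$. For large $j$ we also have $f^jv=0$, because this vector has weight $\nu+j\theta$ and degree $-j$. So the eigenvalue $2k_s/(\theta,\theta)-\nu(\theta^\vee)$ of $[e,f]$ on $v$ is an integer. Hence $k_s$ does not depend on $\hbar$, and $k_s=k$.

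Now specialize $k$ to any value other than $k_c$. The $J^a_l$ define a map $M_N\bigl(U(\kh)/(c-k)\bigr)\to M_N(\cZ)$ over $\C[\hbar]/(\hbar^m)$. Both modules are free by Theorem~\ref{thm:pbw}, and the map is bijective modulo $\hbar$ by Theorem~\ref{thm:limit}. Hence it is bijective. Passing to the limit over $N$ finishes the proof.
\end{proof}

\subsection{Characters and branching}
For a dominant integral weight $\nu$ of $\fk$, let $L(\nu,k)$ be the irreducible $\kh$ module of level $k$ whose top component has highest weight $\nu$.

\begin{cor}\label{cor:char}
Let $k\ne k_c$, and work over $\C((\hbar))$.
\begin{enumerate}
\item[(i)] Let $W$ be a $\Ui$ module which is a flat deformation of the irreducible $\fk$ module of highest weight $\nu$. Then the irreducible admissible $\cZ$ module $L_q(\nu,k)$ with top component $W$ has the same graded dimension as $L(\nu,k)$. In particular, it is given by the Weyl--Kac formula whenever $L(\nu,k)$ is integrable.
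\item[(ii)] An irreducible integrable highest weight $U_q(\gh)$ module of level $k$ is a direct sum of shifts of the $\cZ$ modules $L_q(\nu,k)$. The multiplicities are those of the restriction from $\gh$ to $\kh$.
\end{enumerate}
\end{cor}

\begin{proof}
Consider admissible modules whose graded components are free of finite rank over $\C[[\hbar]]$. By Theorem~\ref{thm:rigid}, such a module over $\cZ$ is the same as such a module over $\kh$ of level $k$, and the graded submodules are the same. By Whitehead's lemma $W$ is the top component of $L(\nu,k)[[\hbar]]$, and (i) follows.

In (ii) the module has the same $\kh$ character as its classical limit \cite{Lus}. So it is integrable over $\kh$ and hence completely reducible. The character determines the multiplicities.
\end{proof}

For example, the basic module of $U_q(\widehat E_8)$ is the sum of two irreducible $\cZ$ modules. They have the characters of the vacuum module and of a half-spin module of $\widehat{\mathfrak{so}}_{16}$ at level one.

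\end{document}
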